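\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cEb}{\underline{\mathcal E}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Vol}{\operatorname{Vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Critical Values of Higher-Dimensional Willmore Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

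\begin{document}

\begin{abstract}
The Graham--Reichert energy of four-dimensional submanifolds of a sphere is known to be unbounded above and below. It is shown that this remains true when the energy is restricted to embedded solutions of its Euler--Lagrange equation. In every even dimension $k\geq 4$, the energies of critical embedded $k$-tori in a fixed sphere are dense in the real line. For $k=4$, critical embeddings with energy tending to $+\infty$ and to $-\infty$ are constructed for each of the four topologies considered by Graham and Reichert, including $S^1\times S^3$ in every codimension at least two and the four-torus in $S^7$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Among closed surfaces in $\R^n$, round spheres have the least Willmore energy. Graham and Witten \cite{GW} found a conformally invariant generalization $\cE$ of this energy for closed submanifolds $\Si$ of even dimension $k$. It is the coefficient of the logarithmic term in the area expansion of a minimal submanifold of hyperbolic space asymptotic to $\Si$. Graham and Reichert \cite{GR} proved that the gradient of $\cE$ is the negative of the obstruction $\cH$ to smoothness of that minimal submanifold. We call $\Si$ \emph{critical} if $\cH=0$. For $\Si^4\subset S^n$, with second fundamental form $L$ and mean curvature vector $H=\operatorname{tr}L$, one has (\cite{GR}, \cite{Z})
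\begin{equation}\label{Esphere}
\cEb:=128\,\cE=\int_\Si\Big(|\na H|^2-|L^tH|^2+\frac7{16}|H|^4+6|H|^2+48\Big)\,da_\Si .
\end{equation}

Proposition 1.1 of \cite{GR} states that $\cE$ is unbounded above and below over embeddings of each of
\[
S^2\times S^2\subset S^5,\quad S^1\times S^3\subset S^5,\quad S^1\times S^1\times S^2\subset S^6,\quad T^4\subset S^7 ,
\]
where $T^k=(S^1)^k$. Martino \cite{M} extended the unboundedness below to immersed hypersurfaces of $\R^5$ of any topology; see also \cite{An} and the survey \cite{LMR}. So $\cE$ has no minimizer in these classes.

These results leave room for a Willmore inequality among \emph{critical} submanifolds, and the known examples are consistent with one. Minimal submanifolds of $S^n$ are critical, and for them $(-1)^{k/2}\cE$ is a positive multiple of the area. The non-minimal critical products of spheres found in \cite{GR} and \cite{Z} all have more energy than a round $S^4$. The second variation of $(-1)^{k/2}\cE$ at a round $S^k$ is nonnegative (\cite{GR}, \cite{T}). We know of no earlier critical submanifold for which $(-1)^{k/2}\cE$ is smaller than for the round sphere.

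We show that the critical values have no bound of either sign, and no gaps.

\begin{theorem}\label{dense}
Let $k\geq4$ be even and $n=2^{k+1}-1$. The energies of the critical embeddings of $T^k$ in $S^n$ form a dense subset of $\R$.

If $k=4$ and $N^3$ is any closed embedded minimal submanifold of $S^{m-1}$, the same holds for critical embeddings of $S^1\times N$ in $S^{2m+1}$. In particular, it holds for $S^1\times S^3\subset S^9$.
\end{theorem}

For $k=4$ we obtain the following version of \cite[Proposition 1.1]{GR}, in which only solutions of $\cH=0$ are allowed.

\begin{theorem}\label{four}
$\cE$ is unbounded above and below over \emph{critical} embeddings of each of
\[
S^1\times S^3\subset S^6,\qquad T^4\subset S^7,\qquad S^1\times S^1\times S^2\subset S^{11}.
\]
The same is true of $S^2\times S^2\subset S^n$ if $n$ is allowed to vary.
\end{theorem}

Both theorems persist when the ambient sphere is replaced by a larger one. Thus the statement for $S^1\times S^3$ holds in every codimension at least two. The critical tori in $S^7$ converge uniformly to the minimal Clifford torus. In higher dimensions we can also treat a large class of products.

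\begin{theorem}\label{products}
Let $k\geq 4$ be even. Let $p\in\{1,2\}$ if $k\equiv0\pmod 4$, and let $p=3$ if $k\equiv2\pmod4$. Let $N^{k-p}$ be a closed embedded minimal submanifold of $S^{m-1}$. Then $\cE$ is unbounded above and below over critical embeddings of $T^p\times N$ in $S^{2p(m+1)-1}$. The same is true of $S^p\times N\subset S^n$ if $n$ is allowed to vary.
\end{theorem}

One would like to have such results for every topology and codimension, and we do not reach this. Theorem~\ref{four} has the same ambient dimension as \cite[Proposition 1.1]{GR} only in the case of $T^4$. We do not know whether $\cE$ is bounded below over critical hypersurfaces of $S^5$, or over critical embeddings of $S^4$.

The examples for $k=4$ are modeled on $\gamma\times\R^3$, where $\gamma$ is a helix. Among periodic curves there is one critical helix with positive energy and one with negative energy. We wind such a helix rapidly around a suitable submanifold. In high codimension this can be done exactly, and the equation $\cH=0$ becomes an equation in one variable. Density is obtained by following a critical value across zero as the ratio of two frequencies varies, and showing that a crossing occurs at an irrational ratio.

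Several ingredients come from elsewhere. Cylinders of negative energy density are the source of the unboundedness below in \cite{GR} and \cite{M}. Our exact examples are built from tensor product immersions \cite{C}, and resemble the spiral minimal products of Li and Zhang \cite{LZ}. The reduction to curves in an orbit space follows Hsiang and Lawson \cite{HL} and, for the Willmore energy, Pinkall \cite{Pi}. The use of the Hamilton--Jacobi equation to find the divergent terms in the area is familiar in physics; see \cite{JPV}.

In \S\ref{notation} we recall what we need from \cite{GR}. In \S\ref{formulas} we compute $\cE$ and $\cH$ for a class of products in every even dimension. This also explains the relations among energies of products of spheres observed in \cite[\S6.1]{GR}. In \S\ref{values} we prove Theorem~\ref{products}, and Theorem~\ref{dense} for $k\geq6$. In \S\ref{4d} we take $k=4$, complete the proof of Theorem~\ref{dense}, and prove Theorem~\ref{four}.

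\section{Notation and Conventions}\label{notation}

Throughout, $k=2J\geq4$, spheres have radius 1, and $\Delta=\sum\pa_i^2$ on Euclidean space. We write $\zeta(t)=(\cos t,\sin t)$. Tensor products are taken over $\R$.

We use the following from \cite[Theorems 3.1 and 4.3, Propositions 3.4 and 4.1]{GR}. Let $f:\Si^k\to\R^n$ be an immersion of a closed manifold, and give $\R^n\times(0,\infty)_r$ the hyperbolic metric $r^{-2}(|dX|^2+dr^2)$. There is a smooth family of normal fields $U_r=O(r^2)$, unique modulo $O(r^{k+2})$, such that the hyperbolic mean curvature vector $H_Y$ of $Y=\{(f+U_r,r)\}$ has Euclidean length $O(r^{k+2})$. One sets $\cH=r^{-k-2}H_Y|_{r=0}$, and $\cE$ is the coefficient of $\log\frac1\ep$ in the area of $Y\cap\{\ep<r<\ep_0\}$. The energy $\cE$ and the equation $\cH=0$ are conformally invariant, and for every variation of $f$,
\begin{equation}\label{var}
\dot\cE=-\int_\Si\langle\dot f,\cH\rangle\,da_\Si .
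\end{equation}

The half-space over $\R^n$ is totally geodesic in the half-space over $\R^{n+1}$. Hence energy and criticality of a submanifold of $S^n$ are unchanged if it is viewed in $\R^{n+1}$ or in a larger sphere.

We also use Takahashi's formula \cite{Tk}: the position vector $y$ of a minimal submanifold $N^q$ of a sphere satisfies $\Delta y=-qy$. We allow $N$ to be the whole sphere. For elementary facts about semialgebraic sets we refer to \cite{BCR}.

\section{Derivation of Formulas}\label{formulas}

\subsection{A Recursion}
Let $w$ be a positive smooth function on an open subset of a Euclidean space. Define $A_j=A_j[w]$ for $0\leq j\leq J$, and $S_j=A_j/(k-2j)$ for $j<J$, by $A_0=w$ and
\begin{equation}\label{rec}
2wA_j=-\sum_{i=1}^{j-1}A_iA_{j-i}-\sum_{i=0}^{j-1}\langle\na S_i,\na S_{j-1-i}\rangle .
\end{equation}
Equivalently, $A=\sum_{j\leq J}A_jr^{2j}$ and $B=\sum_{j<J}\na S_j\,r^{2j}$ satisfy
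\begin{equation}\label{HJ}
A^2+r^2|B|^2=w^2+O(r^{k+2}).
\end{equation}
Each $A_j$ depends smoothly on a finite jet of $w$. For constants $c,\lambda>0$,
\begin{equation}\label{scale}
A_j[c\,w(\lambda\,\cdot)](x)=c\lambda^{2j}A_j[w](\lambda x).
\end{equation}
In particular, if $w$ is homogeneous of degree $k$, then $A_J$ is homogeneous of degree $0$. For $k=4$, two steps of \eqref{rec} give
\begin{equation}\label{A2}
128A_2=w\Big(\frac7{16}|\na\psi|^4+\na^2\psi(\na\psi,\na\psi)\Big),\qquad\psi=\log w .
\end{equation}

Let $(\Si,h)$ be a product of closed Riemannian manifolds $(N_i,h_i)$ of dimensions $d_i$, with $\sum d_i=k$. Suppose given finitely many maps $\Phi_\al$ from $\Si$ to Euclidean spaces, and constants $\mu_{\al i}\geq0$, such that
\begin{equation}\label{blocks}
|\Phi_\al|=1,\qquad |d\Phi_\al|^2=\sum_i\mu_{\al i}h_i,\qquad\Delta_{h_i}\Phi_\al=-d_i\mu_{\al i}\Phi_\al .
\end{equation}
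Here $|d\Phi_\al|^2$ denotes the pullback of the Euclidean metric. For $x=(x_\al)$ put
\[
F_x=(x_1\Phi_1,x_2\Phi_2,\dots),\qquad Q_i(x)=\sum_\al\mu_{\al i}x_\al^2,\qquad w=\prod_iQ_i^{d_i/2}.
\]
The metric induced by $F_x$ is $\sum Q_i(x)h_i$. So $F_x$ is an immersion when $w(x)>0$. Its image lies in the sphere of radius $|x|$.

\begin{proposition}\label{reduce}
If $w(x)>0$, then the energy and obstruction field of $F_x$ are
\[
\cE=\Vol(\Si,h)\,A_J(x),\qquad\cH=-F_{\na A_J(x)/w(x)} .
\]
In particular, $F_x$ is critical if and only if $\na A_J(x)=0$.
\end{proposition}

\begin{proof}
Let $x(r)$ solve $x'=-rB(x,r)/A(x,r)$ with $x(0)=x$, and let $Y=\{(F_{x(r)},r)\}$. Since $|\Phi_\al|=1$, the field $U_r=F_{x(r)-x}$ is normal to $F_x$. The Euclidean metric on $Y$ is $\nu^2dr^2+\sum Q_ih_i$, where $\nu=\sqrt{1+|x'|^2}$.

The hyperbolic mean curvature is $H_Y=r^2\Delta_Y(F,r)+(k+1)r\,\pa_r^\perp$, where $\Delta_Y$ and $\perp$ refer to the Euclidean metric. By \eqref{blocks} and the identity $\sum_id_i\mu_{\al i}x_\al/Q_i=\pa_\al w/w$, we obtain $H_Y=(F_\eta,-\langle\eta,x'\rangle)$ with
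\begin{equation}\label{eta}
\eta=\frac{r^{k+3}}{w\nu}\left[\Big(\frac{r^{-k-1}w\,x'}{\nu}\Big)'-r^{-k-1}\nu\na w\right].
\end{equation}
By \eqref{HJ}, $\nu=w/A+O(r^{k+2})$. Hence $r^{-k-1}wx'/\nu=-r^{-k}B+O(r^2)$, with a smooth error term. Since $B$ is a gradient in $x$,
\[
-\frac d{dr}\big(r^{-k}B\big)=r^{-k-1}\Big(\na A-r^k\na A_J+\frac{r^2\na|B|^2}{2A}\Big)
=r^{-k-1}\frac{w\na w}{A}-\frac{\na A_J}r+O(r).
\]
So the bracket in \eqref{eta} equals $-r^{-1}\na A_J+O(r)$. This shows that $Y$ is minimal to the required order, and gives the formula for $\cH$.

The area of $Y$ is $\Vol(\Si,h)\int r^{-k-1}w\nu\,dr$. By \eqref{HJ}, $w\nu=A-r\langle B,x'\rangle+O(r^{k+2})$. Therefore
\[
r^{-k-1}w\nu=-\frac d{dr}\sum_{j<J}S_j(x(r))\,r^{2j-k}+\frac{A_J(x(r))}r+O(r).
\]
Only the middle term produces a logarithm upon integration.
\end{proof}

\begin{remark}
Take the $\Phi_i$ to be minimal immersions of the factors $N_i$ into spheres. Then $w=\prod x_i^{d_i}$, and $\cE$ is the area times a function of the $d_i$ and $x_i$ alone. So replacing a factor $S^d(\sqrt d\,\rho)$ by the Clifford torus $S^1(\rho)^d$ multiplies $\cE$ by the ratio of the areas. These are the relations found by computation at the end of \cite[\S6.1]{GR}, where a geometric explanation is requested.
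\end{remark}

\subsection{Cylinders}
For $w=x^p$ in one variable, write $A_j=a_jx^{p-2j}$. Then $a_0=1$, and \eqref{rec} becomes
\begin{equation}\label{cyl}
2a_j=-\sum_{i=1}^{j-1}a_ia_{j-i}-\sum_{i=0}^{j-1}\be_i\be_{j-1-i},\qquad\be_j=\frac{p-2j}{k-2j}\,a_j .
\end{equation}
The number $a_J$ is the energy density of $S^p\times\R^{k-p}$.

\begin{lemma}\label{sign}
If $p=1$ or $2$, then $a_J<0$. If $p=3$, then $a_J>0$. Thus $(-1)^Ja_J<0$ for $k$ and $p$ as in Theorem~\ref{products}.
\end{lemma}

\begin{proof}
For $p=1,2$ we have $\be_0>0$, and induction gives $a_j<0$ and $\be_j\geq0$ for $j\geq1$.

Let $p=3$. Put $b=\be_0=3/k$, $a_j=b^{j+1}u_j$ for $j\geq2$, and $\be_j=-b^{j+1}g_j$ for $j\geq1$. Then $a_1=-b^2/2$ and
\[
g_1=\frac1{2(k-2)},\qquad u_2=\frac{k+6}{8k(k-2)},\qquad g_j=\frac{2j-3}{k-2j}\,u_j\quad(2\leq j<J).
\]
Note that $(k-4)u_2\leq\frac14$. For $3\leq j\leq J$, \eqref{cyl} reads
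\[
2u_j=2g_{j-1}+bu_{j-1}-b\Si_1-\Si_2,\qquad\Si_1=\sum_{i=2}^{j-2}u_iu_{j-i},\quad\Si_2=\sum_{i=1}^{j-2}g_ig_{j-1-i}.
\]
We prove by induction on $j\geq3$ that
\begin{equation}\label{claim}
g_{j-1}\leq u_j\leq g_{j-1}+\tfrac b2u_{j-1}.
\end{equation}
This implies $u_j>0$ and
\begin{equation}\label{ratio}
\frac{2j-5}{k-2j+2}\leq\frac{u_j}{u_{j-1}}\leq\frac{2j-7/2}{k-2j+2}.
\end{equation}
The upper bound in \eqref{claim} follows from the positivity of the earlier terms. For the lower bound we need $b\Si_1+\Si_2\leq bu_{j-1}$. When $j=3$, this says $2k^2\leq3(k+6)(k-2)$, which is true.

Let $j\geq4$, so that $k\geq8$. By \eqref{ratio}, the sequence $u_2,\dots,u_{j-1}$ is log-convex, $u_{j-2}\leq\frac{k-4}{2j-7}u_{j-1}$, and $(k-4)u_3\leq\frac52u_2$. Hence
\[
\Si_1\leq(j-3)u_2u_{j-2}\leq(k-4)u_2u_{j-1}\leq\tfrac14u_{j-1}.
\]
The first and last terms of $\Si_2$ sum to $2g_1g_{j-2}\leq u_{j-1}/(k-2)\leq\frac b2u_{j-1}$. The remaining terms sum to at most
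\[
\sum_{i=2}^{j-3}u_{i+1}u_{j-i}\leq(j-4)u_3u_{j-2}\leq\tfrac54u_2u_{j-1}\leq\tfrac b4u_{j-1}.
\]
Adding these three estimates completes the induction.
\end{proof}

\section{Critical Values}\label{values}

\subsection{Unboundedness}
Let $k$ and $p$ be as in Theorem~\ref{products}. Set
\[
E(R)=A_J\big[(1+R^2)^{p/2}\big],\qquad R>0.
\]

\begin{lemma}\label{limit}
The function $E$ takes both signs and tends to $0$ as $R\to0$ and as $R\to\infty$. Fix $c\in\{0,1\}$, and let
\[
w_\mu=(x_1^2+\mu x_2^2)^{p/2}(x_1^2+cx_2^2)^{(k-p)/2}.
\]
Then $\mu^{-J}A_J[w_\mu](1,R/\sqrt\mu)\to E(R)$ locally uniformly as $\mu\to\infty$.
\end{lemma}

\begin{proof}
For $w=(1+R^2)^{p/2}$, write $A_0=1+\al_0R^2+O(R^4)$, where $\al_0=p/2$. By \eqref{rec}, for $j\geq1$ we have $A_j=\al_jR^2+O(R^4)$ with
\[
\al_j=-2\sum_{i=0}^{j-1}\frac{\al_i\,\al_{j-1-i}}{(k-2i)(k-2j+2+2i)}.
\]
So $(-1)^j\al_j>0$, and $(-1)^JE>0$ for small $R$.

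As $R\to\infty$, $R^{-p}(1+R^2x^2)^{p/2}\to x^p$ smoothly near $x=1$. By \eqref{scale}, $R^{k-p}E(R)\to a_J$. So $E\to0$, and $(-1)^JE<0$ for large $R$ by Lemma~\ref{sign}.

Finally, $w_\mu(1+\xi/\sqrt\mu,R/\sqrt\mu)\to(1+R^2)^{p/2}$ smoothly on compact sets of $(\xi,R)$. The last assertion follows from \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{products}]
Let $l$ be a large odd integer. On $T^p$, let
\[
\phi(t)=p^{-1/2}\big(\zeta(t_1),\dots,\zeta(t_p)\big),\qquad\chi(t)=\phi(lt),\qquad\mu=l^2 .
\]
On $S^p$, $p\geq2$, let $\phi$ be the inclusion in $\R^{p+1}$, let $\chi$ be the map to a unit sphere given by a suitably scaled orthonormal basis of the spherical harmonics of degree $l$, and let $\mu=l(l+p-1)/p$. In both cases let $h_1$ be the metric induced by $\phi$. Then $\chi$ induces $\mu h_1$, and $\Delta\phi=-p\phi$, $\Delta\chi=-p\mu\chi$.

Let $y$ and $h_2$ be the position vector and metric of $N$. The maps $\Phi_1=\phi\otimes y$ and $\Phi_2=\chi$ satisfy \eqref{blocks}, and $w=w_\mu$ with $c=0$. The immersion $F_x$ is injective if $x_1x_2\neq0$. Indeed, $\phi\otimes y$ determines $(\phi,y)$ up to a common sign, and $\chi$ changes sign with $\phi$ because $l$ is odd.

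By Lemma~\ref{limit}, there is a compact interval in $(0,\infty)$ on which $E$ has a positive maximum and a negative minimum, neither attained at an endpoint. For large $l$, the function $R\mapsto A_J[w_\mu](1,R/\sqrt\mu)$ therefore has interior critical points with values $\mu^J(\max E+o(1))$ and $\mu^J(\min E+o(1))$. Since $A_J$ is homogeneous of degree $0$, its full gradient vanishes at these points. Proposition~\ref{reduce} gives critical embeddings whose energies tend to $\pm\infty$, because $\Vol(\Si,h)$ does not depend on $l$. For $T^p$ they lie in a sphere in $\R^{2pm}\times\R^{2p}$.
\end{proof}

\subsection{Density}
We use Vinogradov's theorem \cite{V}: if $\al$ is irrational, then the multiples of $\al$ by primes are uniformly distributed modulo 1.

\begin{lemma}\label{dio}
Let $\theta_0>0$ be irrational. Let $f$ be a Lipschitz semialgebraic function near $\theta_0$ which is positive on one side of $\theta_0$ and negative on the other. For each $c\neq0$, there is a sequence of coprime pairs $(l,l')$, with $l$ even and $l'$ odd, along which $l'/l\to\theta_0$ and $l\,f(l'/l)\to c$.
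\end{lemma}

\begin{proof}
On the side where $f$ has the sign of $c$, we have $f(\theta)\sim C|\theta-\theta_0|^\gamma$ with $c/C>0$ and $\gamma\geq1$. So it suffices to arrange
\begin{equation}\label{target}
l'-\theta_0l\sim d\,l^{1-1/\gamma},
\end{equation}
where $d=\pm(c/C)^{1/\gamma}$ and the sign is given by the side. We take $l'$ to be a large prime.

If $\gamma=1$, Vinogradov's theorem gives primes $l'$ for which $(l'-d)/(2\theta_0)$ is arbitrarily close to an integer $l/2$. If $\gamma>1$, take any large prime $l'$, and let $l$ be an even integer nearest to $\big(l'-d(l'/\theta_0)^{1-1/\gamma}\big)/\theta_0$. In both cases \eqref{target} holds. Since $l/l'$ tends to an irrational number, $l'$ eventually does not divide $l$.
\end{proof}

For $\theta\in(0,\infty)^k$ and $0\leq s\leq1$, set
\[
w_\theta=\prod_{i=1}^k(x_1^2+\theta_i^2x_2^2)^{1/2},\qquad e(s,\theta)=(-1)^JA_J[w_\theta]\big(\sqrt{1-s},\sqrt s\big),
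\]
and let $\fm(\theta)=\min_se(s,\theta)$. To describe $e$, introduce
\[
\tau_i=\frac{\theta_i^2-1}{1+(\theta_i^2-1)s},\qquad P_j=\sum_{i=1}^k\tau_i^j .
\]

\begin{lemma}\label{poly}
There is a polynomial $\Pi$ with rational coefficients such that $e=w_\theta\,\Pi(s,P_1,\dots,P_J)$. It is positive wherever $s(1-s)P_1=0$, and $\pa\Pi/\pa P_J$ is a nonzero constant multiple of $(s(1-s)P_1)^J$.
\end{lemma}

\begin{proof}
View $s$ as the function $x_2^2/|x|^2$. Then $\na s\perp x$ and $|\na s|^2=4s(1-s)/|x|^2$. Also
\[
\log w_\theta=k\log|x|+\tfrac12\sum_i\log\big(1+(\theta_i^2-1)s\big),\qquad\pa_sP_j=-jP_{j+1}.
\]
Put $D=\frac12P_1+\pa_s-\sum_jjP_{j+1}\,\pa/\pa P_j$. It follows from \eqref{rec} that $A_j=w_\theta|x|^{-2j}\Pi_j(s,P_1,\dots,P_j)$, where $\Pi_0=1$ and
\[
2\Pi_j=-\sum_{i=1}^{j-1}\Pi_i\Pi_{j-i}-\sum_{i=0}^{j-1}\left[\Pi_i\Pi_{j-1-i}+\frac{4s(1-s)\,D\Pi_i\,D\Pi_{j-1-i}}{(k-2i)(k-2j+2+2i)}\right].
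\]
By induction, $\Pi_j-\binom{-1/2}j$ is divisible by $s(1-s)P_1^2$, and $D\Pi_j$ is divisible by $P_1$. Here the constants are the coefficients of the solution of $(1+r^2)A^2=1$.

We have $\pa\Pi_1/\pa P_1=-s(1-s)P_1/k^2$. For $j\geq2$, the variable $P_j$ enters $\Pi_j$ only through $D\Pi_0\,D\Pi_{j-1}$. So $\pa\Pi_j/\pa P_j$ is a nonzero multiple of $s(1-s)P_1\,\pa\Pi_{j-1}/\pa P_{j-1}$. Now take $\Pi=(-1)^J\Pi_J$.
\end{proof}

The function $\fm$ is symmetric, semialgebraic and locally Lipschitz. Lemma~\ref{poly} shows that $\fm(1,\dots,1)>0$, and that $e>0$ at $s=0$ and $s=1$. Lemma~\ref{limit}, with $c=1$, shows that $\fm(\theta)<0$ when $\theta_1=\dots=\theta_p$ is large and the other $\theta_i$ equal 1. By symmetry and continuity, $\fm$ takes both signs on
\[
\cC=\{0<\theta_1<\dots<\theta_k\}.
\]

\begin{proposition}\label{crossing}
Let $k\geq6$. There are positive rationals $\theta_2,\dots,\theta_k$ and an irrational $\theta_0>0$ such that $\fm(\,\cdot\,,\theta_2,\dots,\theta_k)$ is positive on one side of $\theta_0$ and negative on the other, near $\theta_0$.
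\end{proposition}

\begin{proof}
Let $\cD$ be the set of $\theta\in\cC$ such that $e=\pa_se=0$ for some $s\in(0,1)$. It is semialgebraic, is defined over $\Q$, and contains the zeros of $\fm$ in $\cC$.

We first show that $\cD$ has empty interior. Otherwise $s$ could be chosen as a smooth function of $\theta$ on an open set. Differentiating $e(s(\theta),\theta)=0$ would give $\pa_\theta e=0$ there. For fixed $s$, the map $\theta\mapsto(P_1,\dots,P_J)$ is a submersion on $\cC$, since the $\tau_i$ are distinct and $\pa\tau_i/\pa\theta_i>0$. So $\pa\Pi/\pa P_J=0$. Lemma~\ref{poly} then gives $P_1=0$ and $e>0$, a contradiction.

Hence $\cD$ lies in the zero set of a nonzero squarefree polynomial with rational coefficients. The singular points of this zero set have codimension at least two, so they do not disconnect $\cC$. Thus $\fm$ changes sign at some nonsingular point. We obtain an open set $\mathcal U\subset\cC$ and an irreducible $G\in\Q[\theta]$ such that $Z=\{G=0\}\cap\mathcal U$ is a smooth hypersurface, $\cD\cap\mathcal U=Z$, and $\fm$ has opposite signs on the two sides of $Z$.

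We claim that $G$ has degree at least two in some variable. Fix a point of $Z$ and a corresponding $s$, and let $f(T)=\prod(T-\tau_i)$. For small real $a,b$, the polynomial $f(T)+aT+b$ has real simple roots $\tau_i(a,b)$. Define $\theta_i(a,b)>0$ by
\[
\theta_i^2=\frac{1+(1-s)\tau_i}{1-s\tau_i}.
\]
By Newton's identities, $P_1,\dots,P_{k-2}$ do not depend on $a,b$. The equations $e=\pa_se=0$ involve only $s$ and $P_1,\dots,P_{J+1}$, and $J+1\leq k-2$. So $\theta(a,b)\in\cD$, and $G(\theta(a,b))$ vanishes identically.

Let $K$ be the field generated over $\C(a,b)$ by the $\tau_i(a,b)$. The polynomial $f(T)+aT+b$ is irreducible over $\C(a,b)$, so the Galois group permutes the $\tau_i$ transitively. On the line $f(1/s)+a/s+b=0$, this polynomial equals $(T-1/s)(\tilde f(T)+a)$ for a fixed polynomial $\tilde f$. At a generic point of the line its roots are simple, and none equals $-1/(1-s)$. The order of vanishing along the line therefore extends to an integer-valued valuation on $K$ for which one $\theta_i^2$ has order $-1$ and all the others have order $0$. By transitivity, there is such a valuation for each $i$.

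It follows that no nonempty product of distinct $\theta_i^2$ is a square in $K$. Hence $K(\theta_1,\dots,\theta_k)$ has degree $2^k$ over $K$, and the monomials $\prod_{i\in I}\theta_i$, $I\subset\{1,\dots,k\}$, are linearly independent. So $G$ cannot have degree at most one in every variable. This proves the claim.

Since $\fm$ is symmetric, we may relabel so that $G$ has degree at least two in $\theta_1$. As $G$ and $\pa_1G$ are coprime, we may shrink $Z$ so that $\pa_1G\neq0$ on it. Then $Z$ is transverse to the $\theta_1$-lines, and it projects onto an open set in the variables $(\theta_2,\dots,\theta_k)$. By Hilbert's irreducibility theorem \cite[Chapter 9]{L}, the rational points at which $G(\,\cdot\,,\theta_2,\dots,\theta_k)$ is irreducible over $\Q$, with unchanged degree, are dense in $\R^{k-1}$. Choose one in this open set. The first coordinate $\theta_0$ of a point of $Z$ above it is irrational.
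\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense} for $k\geq6$]
Given rationals $\theta_i=l_i'/l_i$ in lowest terms, define maps on $\R^k/2\pi\Z^k$ by
\[
\Phi_1=\bigotimes_{i=1}^k\zeta(l_it_i),\qquad\Phi_2=\bigotimes_{i=1}^k\zeta(l_i't_i).
\]
They satisfy \eqref{blocks} with $h_i=l_i^2dt_i^2$, and $w=w_\theta$. Take $\theta_2,\dots,\theta_k$ as in Proposition~\ref{crossing}, and take $\theta_1$ close to $\theta_0$. Then $\fm(\theta)$ is close to $0$, so the minimum defining it is attained at some $s\in(0,1)$. By homogeneity and Proposition~\ref{reduce}, the immersion $F_x$ with $x=(\sqrt{1-s},\sqrt s)$ is critical. Its energy is $(-1)^J(2\pi)^kl_1\cdots l_k\,\fm(\theta)$.

The map $F_x$ parametrizes an orbit of a linear torus action on $\R^{2^{k+1}}$. So it covers an embedded $k$-torus in the unit sphere, and the degree of the covering is the order of the stabilizer. The stabilizer consists of the points $t=\pi\varepsilon$, $\varepsilon\in\{0,1\}^k$, for which $\sum l_i\varepsilon_i$ and $\sum l_i'\varepsilon_i$ are even. Its order depends only on the parities of the $l_i$ and $l_i'$.

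Thus for $l_1$ even and $l_1'$ odd, the embedded torus is critical with energy $Cl_1\fm(l_1'/l_1,\theta_2,\dots,\theta_k)$, where $C\neq0$ is a constant. By Lemma~\ref{dio}, these numbers are dense.
\end{proof}

\section{Dimension Four}\label{4d}

From now on $k=4$.

\subsection{Products with a Circle}
Proposition~\ref{crossing} was proved only for $k\geq6$. For $k=4$ we locate an irrational crossing explicitly.

\begin{proof}[Proof of Theorem~\ref{dense} for $k=4$]
Let $l,l'$ be coprime with $l'$ odd, and let $\mu=(l'/l)^2$. On $S^1\times N$ take $\Phi_1=\zeta(lt)\otimes y$ and $\Phi_2=\zeta(l't)$. Then \eqref{blocks} holds with $h_1=l^2dt^2$, and $w=x_1^3(x_1^2+\mu x_2^2)^{1/2}$. If $x_1x_2\neq0$, then $F_x$ is an embedding in a sphere in $\R^{2m+2}$. Indeed, $lt\in\pi\Z$ and $l't\in2\pi\Z$ together force $t\in2\pi\Z$.

Set $x_1=1$ and $u=1/(1+\mu x_2^2)$. The derivatives of $\psi=\log w$ satisfy
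\begin{gather*}
\psi_1=3+u,\qquad\psi_2^2=\mu u(1-u),\\
\psi_{11}=-3+u-2u^2,\qquad\psi_{12}=-2u\psi_2,\qquad\psi_{22}=\mu u(2u-1).
\end{gather*}
Proposition~\ref{reduce} and \eqref{A2} give $\cEb=\frac\pi8\,l\Vol(N)\,u^{-1/2}e(u,\mu)$, where now
\begin{align*}
e(u,\mu)={}&u^2(1-u)(25u-9)\mu^2+2u(1-u)(3+u)(21-25u)\mu\\
&+(3+u)^2(15+58u-25u^2).
\end{align*}
For $0<u<9/25$, this quadratic in $\mu$ has exactly one positive root $\mu_+$. It is positive for $0<\mu<\mu_+$ and negative for $\mu>\mu_+$. Its discriminant is $768u^2(3+u)^2(1-u)(3-7u)$. Substituting $u=(9-z^2)/(21-z^2)$, with $3/2<z<3$, gives
\[
\mu_+=\frac{4(18-z^2)(18+2z-z^2)}{(9-z^2)(2z-3)} .
\]
This tends to $\infty$ at both ends of the interval. So it attains a minimum $\mu_0>0$ at some $z_0$.

We claim that $\mu_0$ is irrational. The equation $d\mu_+/dz=0$ is
\[
(z^2-3z+21)(9-z^2)(18-z^2)=9z(2z-3)(18+2z-z^2).
\]
It is monic with integer coefficients, and $z=2$ is not a root. So $z_0$ is irrational. Now $z_0$ is a multiple root of the quartic
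\[
4(18-z^2)(18+2z-z^2)-\mu_0(9-z^2)(2z-3).
\]
If $\mu_0$ were rational, this quartic would be 4 times the square of the minimal polynomial of $z_0$. But it is negative at $z=-\sqrt{18}$. This proves the claim, and shows that $\theta_0=\sqrt{\mu_0}$ is irrational.

Choose a compact interval in $(0,9/25)$ on which $\mu_+(u)$ equals $\mu_0$ at one interior point and nowhere else. Let $f(\theta)$ be the minimum of $u^{-1/2}e(u,\theta^2)$ on this interval. For $\theta$ near $\theta_0$, the minimum is attained in the interior, and so gives a critical embedding when $\theta=l'/l$. Moreover, $f>0$ for $\theta<\theta_0$ and $f<0$ for $\theta>\theta_0$. Lemma~\ref{dio} shows that the energies $\cEb=\frac\pi8\Vol(N)\,lf(l'/l)$ are dense.

Taking $N$ to be the Clifford torus $T^3\subset S^5$ gives the assertion for $T^4$, already in $S^{13}$.
\end{proof}

\subsection{Helices}
To lower the codimension we use a perturbation argument. The model problem is the following. Let $X$ be the real Hilbert space of $v\in H^3(\R/2\pi\Z,\C)$ with mean zero and $v(-t)=\overline{v(t)}$. For $v\in X$, let $\kappa$ be the curvature vector of the curve $t\mapsto(v(t),t)$ in $\C\times\R$. Set
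\[
I_0(v)=\int\Big(|\na^\perp\kappa|^2-\frac9{16}|\kappa|^4\Big)\,ds,
\]
where the integral is over one period.

\begin{lemma}\label{helix}
The helices $v_-=2e^{it}$ and $v_+=\sqrt{8/27}\,e^{it}$ are critical points of $I_0$ on $X$ with invertible Hessian, and $I_0(v_-)<0<I_0(v_+)$.
\end{lemma}

\begin{proof}
The integrand is quadratic in $v'''$ with positive definite leading part, and its coefficients are smooth functions of $v'$ and $v''$. So $I_0$ is smooth on $X$. Its Hessian at a helix is the sum of a coercive form and a compact form, and the elements of its kernel are smooth. It therefore suffices to prove nondegeneracy among smooth variations, and for this we may change variables.

Parametrize by a variable $\sigma$ proportional to arclength, with period $2\pi$ and with $\sigma=0$ at $t=0$. Write the unit tangent as $(i\sin\al\,e^{i\be},\cos\al)$, and denote averages in $\sigma$ by $\langle\cdot\rangle$. Smooth curves near a helix correspond to periodic functions $\al$ and $\be-\sigma$, respectively even and odd, subject to the single constraint $\langle\sin\al\cos\be\rangle=0$. One has $d\sigma/ds=\langle\cos\al\rangle$. Hence $I_0=2\pi\langle\cos\al\rangle^3\langle\mathcal L\rangle$, where
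\begin{align*}
\mathcal L={}&(\al''-\sin\al\cos\al\,\be'^2)^2+(\sin\al\,\be''+2\cos\al\,\al'\be')^2\\
&-\tfrac9{16}(\al'^2+\sin^2\al\,\be'^2)^2 .
\end{align*}

The helix $Re^{it}$ has $\al=\al_0=\arctan R$ and $\be=\sigma$. With $P=\sin^2\al_0$,
\begin{align*}
I_0&=2\pi(1-P)^{3/2}P\big(1-\tfrac{25}{16}P\big),\\
\frac{dI_0}{dP}&=\tfrac\pi{16}(1-P)^{1/2}(5P-4)(35P-8).
\end{align*}
The simple roots $P=4/5$ and $P=8/35$ correspond to $v_-$ and $v_+$, and $I_0$ has the stated signs there. By translation invariance in $\sigma$, the first variation also vanishes on nonconstant Fourier modes. So these helices are critical even without the constraint. The constrained Hessian is thus the restriction of the unconstrained one.

Write $\al=\al_0+\sum_{j\geq0}a_j\cos j\sigma$ and $\be'=1+\sum_{j\geq1}c_j\cos j\sigma$. Different $j$ decouple in the quadratic part of $I_0$. The mode $j=0$ is nondegenerate because the roots are simple. For $j\geq1$, expansion of $\mathcal L$ and of $\langle\cos\al\rangle^3$ gives the contribution
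\[
\pi(1-P)^{3/2}\big(M_{11}a_j^2+2M_{12}a_jc_j+M_{22}c_j^2\big),
\]
where, with $x=j^2$,
\begin{align*}
M_{11}&=x^2+\big(6-\tfrac{73}8P\big)x+1-\tfrac{103}8P+\tfrac{475}{32}P^2,\\
M_{12}&=\sqrt{P(1-P)}\,\big(4x+4-\tfrac{25}2P\big),\\
M_{22}&=P\big(x+6-\tfrac{75}8P\big).
\end{align*}
For $P=4/5$ and $P=8/35$ respectively, the determinant of $M$ is
\[
\tfrac45\big(x-\tfrac32\big)(x-2)\big(x-\tfrac52\big),\qquad\tfrac8{35}\Big(x\big(x-\tfrac{16}7\big)^2+\tfrac{81x-270}{49}\Big).
\]
Both are positive for $x\geq4$, so the modes $j\geq2$ are nondegenerate.

The linearized constraint affects only $j=1$. It says that $(a_1,c_1)$ is a multiple of $(\sin\al_0,\cos\al_0)$. On this vector the form $M$ takes the values $-4/5$ and $864/245$ respectively, and these are nonzero.
\end{proof}

\subsection{Low Codimension}
We describe two actions of a compact three-dimensional group $G$ on a sphere, each free on an open set. In each case we single out a three-dimensional totally geodesic submanifold $Q$ of the orbit space of that open set. It has coordinates $(\theta,y_1,y_2)$, $\theta\in\R/2\pi\Z$, with these properties:
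\begin{enumerate}
\item Translations in $\theta$ and the map $\iota(\theta,y_1,y_2)=(-\theta,y_1,-y_2)$ are induced by isometries of the sphere which normalize $G$.
\item Along $y_2=0$, the quotient metric has the form
\[
\ell^2\big(d\theta^2+b_1^{-2}dy_1^2+b_2^{-2}dy_2^2\big),
\]
where $\ell,b_1,b_2$ are positive functions of $y_1$.
\item If $V$ denotes the volume of the orbits, then the function $W=V\ell^{-3}$ on $y_2=0$ has a nondegenerate critical point $y_1=\rho_0$.
\end{enumerate}

For $S^6\subset\mathbb H\oplus\operatorname{Im}\mathbb H$, let $G=Sp(1)$ act by $g(q,y)=(gq,gy\bar g)$. Each orbit with $q\neq0$ contains a unique point $(\sqrt{1-|y|^2},y)$. So the orbit space of $\{q\neq0\}$ is the open unit ball in $\operatorname{Im}\mathbb H$, and the bundle of orbits over it is trivial. Right multiplication of $q$ by unit quaternions and the map $y\mapsto-y$ induce the standard action of $O(3)$ on the ball. Let $Q$ be the ball minus an axis, with cylindrical coordinates: $y_1$ is the distance to the axis and $y_2$ is the height. Then (1) and (2) hold by symmetry.

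To check (3), let $y_2=0$ and $\rho=y_1$. The Killing field $(\xi q,[\xi,y])$, $\xi\in\operatorname{Im}\mathbb H$, has squared length $(1-\rho^2)|\xi|^2+4|\xi\times y|^2$. Hence $V=2\pi^2\sqrt{1-\rho^2}\,(1+3\rho^2)$. The vector $\pa_\theta$ is represented by $(0,\frac12[\xi,y])$, where $\xi$ is the unit vector along the axis. Removing its component along the orbit gives
\[
\ell^2=\rho^2-\frac{4\rho^4}{1+3\rho^2}=\frac{\rho^2(1-\rho^2)}{1+3\rho^2},\qquad W=\frac{2\pi^2(1+3\rho^2)^{5/2}}{\rho^3(1-\rho^2)} .
\]
The derivative of $W$ is a positive function times $11\rho^2-3$. So (3) holds with $\rho_0^2=3/11$.

For $S^7\subset\C^4$, let $G$ be the diagonal torus of $SU(4)$, acting on $\{z_1z_2z_3z_4\neq0\}$. The orbits are labeled by $r_j=|z_j|$ and $\theta=\arg(z_1z_2z_3z_4)$. The quotient metric is $\sum dr_j^2+\ell^2d\theta^2$ with $\ell^{-2}=\sum r_j^{-2}$, and $V=(2\pi)^3r_1r_2r_3r_4/\ell$. Let $Q=\{r_3=r_4\}$, the fixed set of the interchange of $z_3$ and $z_4$. Put $y_1=r_1^2+r_2^2$ and $y_2=r_1^2-r_2^2$. Then $\iota$ is induced by $z\mapsto(\bar z_2,\bar z_1,\bar z_3,\bar z_4)$, and (1) and (2) hold. On $y_2=0$,
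\[
W=\frac{32\pi^3}{y_1(1-y_1)} .
\]
So (3) holds with $\rho_0=1/2$. The orbits over this circle form the minimal Clifford torus.

If $\gamma\subset Q$ is a closed curve which is a graph over the $\theta$-circle, let $\Si_\gamma$ be the union of the corresponding orbits. It is an embedded $S^1\times S^3$ in the first case and an embedded $T^4$ in the second.

\begin{proposition}\label{lowcodim}
In both cases, for all sufficiently large integers $\lambda$, there are smooth graphs $\gamma_\pm$ such that $\Si_{\gamma_\pm}$ is critical and
\[
\cEb(\Si_{\gamma_\pm})=\lambda^4\big(W(\rho_0)I_0(v_\pm)+o(1)\big).
\]
As $\lambda\to\infty$, they converge uniformly to the circle $y_1=\rho_0$, $y_2=0$.
\end{proposition}

\begin{proof}
Let $T$ and $\kappa$ be the unit tangent and curvature vector of $\gamma$, identified with their horizontal lifts. The quotient map is a Riemannian submersion, so $L(T,T)=\kappa$. The other components of $L$ are smooth functions of $(\gamma,T)$. The normal derivative of $H$ along the orbits is linear in $H$, with coefficients of the same kind. Therefore \eqref{Esphere} gives
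\[
\cEb(\Si_\gamma)=\int_\gamma V\Big(|\na^\perp\kappa|^2-\frac9{16}|\kappa|^4+\mathcal R\Big)\,ds .
\]
Here $\mathcal R$ is a polynomial in $\kappa$ and $\na^\perp\kappa$ whose coefficients are smooth functions of $(\gamma,T)$. It has weight at most 3, if $\kappa$ has weight 1 and $\na^\perp\kappa$ has weight 2.

For $\ep=1/\lambda$, $\rho$ near $\rho_0$, and $v=v_1+iv_2\in X$ near $v_\pm$, consider the closed curve
\[
\gamma(t)=\big(\ep t,\ \rho+\ep b_1(\rho)v_1(t),\ \ep b_2(\rho)v_2(t)\big),\qquad0\leq t\leq2\pi\lambda .
\]
It consists of $\lambda$ congruent arcs. In the coordinates $(t,v_1,v_2)$, the metric divided by $\ep^2$ depends smoothly on $(\ep,\rho)$. At $\ep=0$ it is $\ell(\rho)^2$ times the Euclidean metric. It follows that
\[
\ep^4\cEb(\Si_\gamma)=I(\ep,\rho,v),\qquad I(0,\rho,v)=W(\rho)I_0(v),
\]
where $I$ is smooth near $(0,\rho_0,v_\pm)$ in $\R\times\R\times X$. The term $\mathcal R$ contributes $\ep$ times a smooth functional.

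The Hessian of $I(0,\cdot,\cdot)$ at the critical point $(\rho_0,v_\pm)$ is block diagonal. Its blocks are $W''(\rho_0)I_0(v_\pm)$ and $W(\rho_0)I_0''(v_\pm)$, and both are invertible by (3) and Lemma~\ref{helix}. For small $\ep$, the implicit function theorem gives a critical point of $I(\ep,\cdot,\cdot)$ which tends to $(\rho_0,v_\pm)$ as $\ep\to0$. Let $\gamma_\pm$ be the corresponding curve.

It remains to apply the principle of symmetric criticality \cite{Pa}. The variations of $(\rho,v)$ produce all variations of the graph $\gamma_\pm$ which are invariant under $\iota$ and $\theta\mapsto\theta+2\pi/\lambda$. Averaging over the finite group generated by these maps shows that $\gamma_\pm$ is critical among all graphs in $Q$. It is then a weak solution of a sixth-order system of ordinary differential equations with invertible leading coefficient, so it is smooth.

The field $\cH$ of $\Si_{\gamma_\pm}$ is invariant under $G$, and in the second case also under the interchange of $z_3$ and $z_4$. Hence it is the lift of a normal field to $\gamma_\pm$ in $Q$. Using this field as the variation in \eqref{var} gives $\cH=0$.
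\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Since $I_0(v_-)<0<I_0(v_+)$, Proposition~\ref{lowcodim} proves the assertions for $S^1\times S^3\subset S^6$ and $T^4\subset S^7$. For $S^1\times S^1\times S^2\subset S^{11}$, apply Theorem~\ref{products} with $p=1$ and $N$ the minimal Clifford hypersurface $S^1\times S^2\subset S^4$. For $S^2\times S^2$, apply it with $p=2$ and $N=S^2$.
\end{proof}

\end{document}
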